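\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tr}{\mathrm t}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{frontmatter}

\title{Highest weight vectors and the cell filtration\\ of mixed tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoll and Werth showed that, over any commutative ring, the mixed tensor space is filtered by tensor products of dual Weyl modules with cell modules of its endomorphism algebra. We give a short, self-contained proof which yields the same filtration and the same bases. It rests on the fact that the leading word of a highest weight vector is a path of dominant weights. No straightening law, rank count or tilting theory is used.
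\end{abstract}

\end{frontmatter}

\section{Introduction}

We fix a commutative ring $R\neq0$ and integers $n\geq1$ and $r,s\geq0$, and we put $V=R^n$. The mixed tensor space $T=V^{\otimes r}\otimes {V^*}^{\otimes s}$ carries commuting actions of the walled Brauer algebra $B_{r,s}(n)$ and of $U=R\otimes U_\ZZ$, where $U_\ZZ$ is the divided power form of the enveloping algebra of $\mathfrak{gl}_n$. By Schur-Weyl duality, $B_{r,s}(n)$ maps onto $E=\End_U(T)$ (see \cite{bchlls,dds1}).

For $s=0$, the Murphy basis of the symmetric group algebra (\cite{murphy}) descends to a cellular basis of $E$ (\cite{haerterich}). Stoll and Werth (\cite{sw}) extended this to all $s$. Their main theorem gives $T$ an explicit filtration by bimodules, in which every layer is a dual Weyl module tensored with a cell module of $E$. Two approaches to results of this kind are available.
\begin{itemize}
\item The proof in \cite{sw} straightens triples of tableaux, builds a second basis adapted to the annihilator, and then straightens both ordinary and mixed tensors. It takes Schur-Weyl duality and the ranks involved from \cite{dds1,dds2,stembridge}. Bowman, Enyang and Goodman (\cite{beg}) recover the cellular structure of $E$ from an axiomatic theory of towers of diagram algebras.
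\item Over a field one can use that $T$ is a tilting module. Andersen, Stroppel and Tubbenhauer (\cite{ast}) then provide cellular bases of $E$, and Donkin's truncation functors (\cite[II.A]{jantzen}) provide the layers. Wang and Xiao (\cite{wx}) use good filtrations for a symplectic analogue. This approach depends on Ext-vanishing between Weyl and dual Weyl modules and on a theorem about tensor products of modules with good filtrations. It leaves the passage to arbitrary rings and the comparison with the bases of \cite{sw} to be done separately.
\end{itemize}

The proof given here starts from an elementary observation. Expand a highest weight vector along its last tensor factor. The coefficient of the lowest basis vector that occurs is again a highest weight vector, so its weight is dominant. Repeating this produces a path of dominant weights. The diagrams of Stoll and Werth supply one highest weight vector for each such path, with leading coefficient $1$. These vectors are therefore a basis over every ring, and the rest is read off from this basis:
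\begin{itemize}
\item Theorem~\ref{thm:cellular} gives the cellular basis of $E$, and shows that the cell modules are the spaces of highest weight vectors. It reproves that $B_{r,s}(n)$ maps onto $E$.
\item Corollary~\ref{cor:generic} gives the cellular basis of $B_{r,s}(x)$ and the restriction rule of \cite{sw}.
\item Theorem~\ref{thm:filtration} is the filtration theorem, for all $R,n,r,s$.
\end{itemize}
The annihilator basis of \cite{sw} is not needed, and we do not reprove it. Apart from formal properties of $GL_n$-modules and Jacobi's identity for complementary minors, nothing is quoted.

Several ingredients are borrowed. The diagrams $m_Y$ are those of \cite{sw}. Factoring endomorphisms through a module with a given highest weight is the idea behind \cite{ast} and behind Elias's light ladders (\cite{elias}), which are also indexed by dominant paths. Leading monomials of highest weight vectors are a standard tool in characteristic zero (see for instance \cite{htw}). Over a field and for $n\geq r+s$, Rui and Song (\cite{ruisong}) determined the highest weight vectors in $T$ and related them to cell modules. The map $\Phi$ in the last section is the usual one from the theory of good filtrations (\cite{mathieu,vdk}). Our contribution is the direct proof of Theorem~\ref{thm:hw}, and its use in place of both the straightening and the homological arguments.

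Section~\ref{sec:prelim} sets up notation. The highest weight vectors are found in Section~\ref{sec:hw} and the endomorphisms in Section~\ref{sec:endo}. Section~\ref{sec:res}, on restriction, is not used afterwards. Section~\ref{sec:weyl} proves the classical standard basis theorem by the same leading word argument, and Section~\ref{sec:filtration} derives the filtration.

\section{Preliminaries}\label{sec:prelim}

\subsection{The general linear group}

Let $G=GL_n$, viewed as a group scheme over $R$ with coordinate ring $\mathcal O=R[c_{ij},\det^{-1}]$. Thus ``for all $g\in G$'' refers to matrices over all commutative $R$-algebras. We recall some formalities (\cite[I.2, I.7]{jantzen}). Sums, kernels and images of $G$-modules are $G$-modules. A $G$-module $M$ is the direct sum of its weight spaces $M_\beta$, $\beta\in\ZZ^n$. It is also a $U$-module, and $G$-submodules and $G$-homomorphisms are $U$-submodules and $U$-homomorphisms.

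Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, and write $\beta\leq\beta'$ if $\beta'-\beta$ is a sum of $\alpha_i$'s. A weight is \emph{dominant} if it is weakly decreasing. The dominant rearrangement $\beta^+$ of $\beta$ satisfies $\beta\leq\beta^+$. A lower triangular matrix $b$ sends $z\in M_\beta$ to $\beta(b)z$ plus vectors of smaller weight, where $\beta(b)=\prod_i b_{ii}^{\beta_i}$.

Let $t$ be an indeterminate. We write $e_i(t)$ for the elementary matrix with entry $t$ in position $(i,i+1)$, and $e_i^-(t)$ for its transpose. For $z\in M_\beta$, the coefficient of $t^a$ in $e_i(t)z$ has weight $\beta+a\alpha_i$. The element $\sigma_i=e_i(1)e_i^-(-1)e_i(1)$ permutes the weight spaces by exchanging $\beta_i$ and $\beta_{i+1}$. On $T$, the coefficients of $e_i(t)$ and $e_i^-(t)$ and the projections onto the weight spaces are given by elements of $U$. So all of them commute with $E$.

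\subsection{The mixed tensor space and the walled Brauer algebra}

Let $v_1,\dots,v_n$ be the standard basis of $V$, with dual basis $v_1^*,\dots,v_n^*$. Homomorphisms are written on the right and composed from left to right.

A \emph{diagram} from one mixed tensor space to another is a perfect matching of their tensor factors, drawn in a top and a bottom row. An edge between the rows joins two copies of $V$ or two copies of $V^*$, and an edge within a row joins $V$ to $V^*$. The diagram acts by the matrix whose entry is $1$ if the indices agree along every edge, and $0$ otherwise. This is a $G$-homomorphism. For $x\in R$, the algebra $B_{r,s}(x)$ has the diagrams from $T$ to $T$ as a basis. They are multiplied by concatenation, each closed loop giving a factor $x$.

Tensor products of exterior powers of $V$ and $V^*$ carry the bilinear form $\langle\,,\rangle$ for which the standard basis is orthonormal. We write $f^*$ for the adjoint of $f$. The adjoint of a diagram is its reflection, and the adjoint of $g\in G$ is the transposed matrix $g^\top$. Likewise $U$ is stable under transposition. Hence adjoints of $G$- or $U$-homomorphisms are again such.

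\subsection{Paths and weights}

We follow the conventions of \cite{sw}. Let $\Lambda(r,s)$ consist of the pairs of partitions $(\lambda,\mu)$ with $|\lambda|=r-k$ and $|\mu|=s-k$ for some $k\geq0$. Write $(\lambda',\mu')\unrhd(\lambda,\mu)$ if $|\lambda'|<|\lambda|$, or if the sizes agree and $\lambda',\mu'$ dominate $\lambda,\mu$ respectively.

A \emph{path} starts at $(\emptyset,\emptyset)$ and has $r+s$ steps through pairs of partitions. Each of the first $r$ steps adds a box to the first partition. Each later step removes a box from the first partition or adds one to the second. Call a pair \emph{admissible} if $\lambda_1+\mu_1\leq n$, and a path admissible if all its pairs are. Let $\Lambda_0$ be the set of admissible pairs in $\Lambda(r,s)$, and $M_0(\lambda,\mu)$ the set of admissible paths ending at $(\lambda,\mu)$.

Admissible pairs correspond bijectively to dominant weights by
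\[
(\lambda,\mu)\longmapsto\omega=(\lambda^\tr_1,\lambda^\tr_2,\dots,0,\dots,0,\dots,-\mu^\tr_2,-\mu^\tr_1),
\]
where $\tr$ denotes the conjugate partition. We identify the two. Then $\Lambda_0$ is the set of dominant weights of $T$. Lowering $\omega_i$ by one shortens a column of $\lambda$ if $\omega_i>0$, and lengthens a column of $\mu$ otherwise. So an admissible path is the same as a sequence of dominant weights, starting at $0$, with $r$ steps of the form $\varepsilon_i$ followed by $s$ steps of the form $-\varepsilon_i$.

We have $\lambda^\tr_1+\dots+\lambda^\tr_j=\max_{0\leq l\leq j}(\omega_1+\dots+\omega_l)$ for $j\leq n$, and the same formula holds for $\mu$ and $(-\omega_n,\dots,-\omega_1)$. Since conjugation reverses dominance, it follows that
\begin{equation}\label{eq:orders}
\eta\leq\omega\ \Longrightarrow\ \eta\unrhd\omega\qquad(\eta,\omega\in\Lambda_0).
\end{equation}

A subset $\pi\subseteq\Lambda_0$ is \emph{saturated} if it is closed downwards in $(\Lambda_0,\leq)$. A weight $\beta$ \emph{belongs to} $\pi$ if $\beta^+\in\pi$. Because $\beta\leq\beta^+$,
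\begin{equation}\label{eq:max}
\text{if $\omega$ is maximal in $\pi$, then no weight $\beta>\omega$ belongs to $\pi$.}
\end{equation}

\subsection{Cellular algebras}

Consider a basis $\{m_{Y,Z}\}$ of an algebra, where $Y,Z$ run over a set attached to an element $\omega$ of a poset. It is \emph{cellular} (\cite{gl}) if $m_{Y,Z}\mapsto m_{Z,Y}$ defines an anti-automorphism and, for each element $f$ of the algebra,
\[
m_{Y,Z}f\equiv\sum_{Z'}\rho_f(Z,Z')\,m_{Y,Z'}
\]
modulo basis elements attached to elements $\eta\rhd\omega$, with scalars $\rho_f(Z,Z')$ that do not depend on $Y$. The \emph{cell module} for $\omega$ has a basis $\{c_Z\}$ with $c_Zf=\sum_{Z'}\rho_f(Z,Z')c_{Z'}$.

\section{A basis of the highest weight vectors}\label{sec:hw}

A weight vector $z$ in a $G$-module is a \emph{highest weight vector} if $e_i(t)z=z$ for all $i$. The highest weight vectors in $T_\omega$, including $0$, form a right $E$-module $H(\omega)$.

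\begin{lemma}\label{lem:degree}
If $0\neq z\in M_\beta$, then $e_i(t)z$ has degree at least $\beta_{i+1}-\beta_i$ in $t$. In particular, nonzero highest weight vectors have dominant weight.
\end{lemma}

\begin{proof}
Let $d$ be the diagonal matrix with $t^{-1},t$ in places $i,i+1$ and $1$ elsewhere. Multiplying $2\times2$ matrices gives $e_i^-(-t^{-1})e_i(t)=e_i(-t)\sigma_id$. Hence
\[
e_i^-(-t^{-1})\,e_i(t)z=t^{\beta_{i+1}-\beta_i}\,e_i(-t)\sigma_iz .
\]
On the right, $t^{\beta_{i+1}-\beta_i}$ has the nonzero coefficient $\sigma_iz$. On the left, $e_i^-(-t^{-1})$ does not raise degrees.
\end{proof}

Let $N$ be $V$, $V^*$ or the symmetric algebra $S(V)$. For each weight $\gamma$ of $N$ there is exactly one standard basis vector $w_\gamma$ of that weight. We order these vectors lexicographically by weight, which refines $\leq$. Elements of $M\otimes N$ are written as $z=\sum_\gamma z_\gamma\otimes w_\gamma$.

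\begin{lemma}\label{lem:lowest}
Let $z\in M\otimes N$ be a nonzero highest weight vector, and let $w_\gamma$ be the least basis vector with $z_\gamma\neq0$. Then $z_\gamma$ is a highest weight vector.
\end{lemma}

\begin{proof}
The vector $e_i(t)w_\delta$ is $w_\delta$ plus a combination of larger basis vectors. So the coefficient of $w_\gamma$ in $e_i(t)z=z$ is $e_i(t)z_\gamma=z_\gamma$.
\end{proof}

A \emph{word} is a tensor product of vectors $w_\gamma$. We compare two words at the last factor where they differ, and call the least word occurring in a nonzero tensor its \emph{leading word}. In Lemma~\ref{lem:lowest}, the leading word of $z$ is that of $z_\gamma$ followed by $w_\gamma$. An admissible path $Y$ with steps $\gamma_1,\dots,\gamma_{r+s}$ has the word $w_Y=w_{\gamma_1}\otimes\dots\otimes w_{\gamma_{r+s}}\in T$.

\begin{defn}[\cite{sw}]\label{def:m}
Let $Y$ be a path to $(\lambda,\mu)$ which is at $(\nu,\emptyset)$ after $r$ steps. Three tableaux record the numbers of its steps: $\ft$ tells when each box of $\nu$ is added, $\fu$ when each box of $\nu/\lambda$ is removed, and $\fv$ when each box of $\mu$ is added. Label the factors of $V^{\otimes|\lambda|}\otimes{V^*}^{\otimes|\mu|}$ by the boxes of $\lambda$ and $\mu$. The map $m_Y$ from this space to $T$ is defined in three stages:
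\begin{itemize}
\item move the factor labelled by a box $\square$ of $\lambda$ to position $\ft(\square)$, and the factor labelled by a box $\square$ of $\mu$ to position $\fv(\square)$;
\item for each box $\square$ of $\nu/\lambda$, insert $\sum_av_a\otimes v_a^*$ in positions $\ft(\square),\fu(\square)$;
\item antisymmetrize over the positions in each row of $\ft$ and each row of $\fv$.
\end{itemize}
Let $m_{\lambda,\mu}$ be the antisymmetrizer of the rows of $\lambda$ and $\mu$. Splitting each row group of $\nu$ into cosets of the row group of $\lambda$ gives $m_Y=m_{\lambda,\mu}b_Y$, where $b_Y$ is a signed sum of diagrams without edges inside the top row. For paths $Y,Z$ to $(\lambda,\mu)$, put $m_{Y,Z}=b_Y^*m_{\lambda,\mu}b_Z$.
\end{defn}

In \cite{sw} the path is denoted by the triple $(\ft,\fu,\fv)$, with $r$ subtracted from the entries of $\fu$ and $\fv$. The order in which the boxes are listed in the top row plays no role.

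For $\omega=(\lambda,\mu)\in\Lambda_0$ let
\[
P(\omega)=\bigotimes_j\textstyle\bigwedge^{\lambda_j}V\ \otimes\ \displaystyle\bigotimes_j\textstyle\bigwedge^{\mu_j}V^* ,
\]
and let $p\in P(\omega)$ be the tensor product of the vectors $v_1\wedge\dots\wedge v_{\lambda_j}$ and $v_n^*\wedge\dots\wedge v^*_{n+1-\mu_j}$. Then $P(\omega)_\omega=Rp$, and $bp=\omega(b)p$ for upper triangular $b$. Every weight of $P(\omega)$ is a weight of $T$ and is $\leq\omega$. Applying this to dominant rearrangements, we see that
\begin{equation}\label{eq:P}
\text{the weights of $P(\omega)$ belong to every saturated set containing $\omega$.}
\end{equation}
The projection $q\colon V^{\otimes|\lambda|}\otimes{V^*}^{\otimes|\mu|}\to P(\omega)$ satisfies $qq^*=m_{\lambda,\mu}$. For $Y\in M_0(\omega)$ we obtain a $G$-homomorphism $\psi_Y=q^*b_Y\colon P(\omega)\to T$, and
\[
m_Y=q\psi_Y,\qquad m_{Y,Z}=\psi_Y^*\psi_Z .
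\]
Finally, put $h_Y=p\psi_Y\in H(\omega)$.

\begin{exmp}
Let $r=2$, $s=1$ and $n\geq2$. There are two paths to $\varepsilon_1$, through $2\varepsilon_1$ and through $\varepsilon_1+\varepsilon_2$. Their vectors are
\[
\sum_av_1\otimes v_a\otimes v_a^*\quad\text{and}\quad\sum_a(v_1\otimes v_a-v_a\otimes v_1)\otimes v_a^*,
\]
with leading words $v_1\otimes v_1\otimes v_1^*$ and $v_1\otimes v_2\otimes v_2^*$.
\end{exmp}

\begin{lemma}\label{lem:step}
Let $Y$ be an admissible path with last step $\gamma$, and let $Y'$ be $Y$ without this step. Then $h_Y=h_{Y'}\otimes w_\gamma+\sum_{\delta>\gamma}z_\delta\otimes w_\delta$ for suitable $z_\delta$.
\end{lemma}

\begin{proof}
The vector $h_Y$ is a product of one tensor for each row of $\nu$ and of $\mu$, placed in disjoint sets of positions. Only the row changed by the last step involves the last position, and the other rows contribute the same tensors to $h_{Y'}$. Suppose the last step concerns the box in row $j$ and column $i$. We use square brackets for an antisymmetrized tensor product.

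If the box is added to $\lambda$, the tensor of this row is $[v_1,\dots,v_i]$. The least vector in its last position is $v_i$, with coefficient $[v_1,\dots,v_{i-1}]$. If the box is added to $\mu$, the same argument applies to $[v_n^*,\dots,v^*_{n+1-i}]$.

If the box is removed from $\lambda$, the tensor of the row is
\[
\sum_{a_i,\dots,a_{\nu_j}}[v_1,\dots,v_{i-1},v_{a_i},\dots,v_{a_{\nu_j}}]\otimes v^*_{a_{\nu_j}}\otimes\dots\otimes v^*_{a_i},
\]
with $v^*_{a_i}$ in the last position. The terms with $a_i<i$ vanish. Those with $a_i=i$ give the tensor of this row in $h_{Y'}$, followed by $v_i^*=w_\gamma$. The remaining terms end in a larger vector.
\end{proof}

\begin{thm}\label{thm:hw}
For $\omega\in\Lambda_0$, the vectors $h_Y$ with $Y\in M_0(\omega)$ form a basis of $H(\omega)$, and $H(\omega)$ is a direct summand of the $R$-module $T_\omega$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:step} and induction, $h_Y$ is $w_Y$ plus a combination of larger words. So the $h_Y$, together with the words of weight $\omega$ that are not of the form $w_Y$, are a basis of $T_\omega$.

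By Lemmas~\ref{lem:degree} and~\ref{lem:lowest} and induction, every initial segment of the leading word of a nonzero highest weight vector has dominant weight. This leading word is therefore some $w_Y$. Hence $H(\omega)$ meets the span of the other words in $0$, and both claims follow.
\end{proof}

\section{A basis of the endomorphism algebra}\label{sec:endo}

For a saturated set $\pi$, let $E(\pi)$ consist of those $f\in E$ which vanish on $T_\beta$ unless $\beta$ belongs to $\pi$. Since $E$ preserves the weight spaces and these are mutually orthogonal, $E(\pi)$ is an ideal stable under $*$. Note that $E(\emptyset)=0$ and $E(\Lambda_0)=E$.

\begin{thm}\label{thm:cellular}
The elements $m_{Y,Z}$ with $Y,Z\in M_0(\omega)$ and $\omega\in\Lambda_0$ form a cellular basis of $E$ for the order $\unrhd$. The cell module $\overline C^{\,\omega}$ is isomorphic to $H(\omega)$ by $c_Y\mapsto h_Y$. In particular, $B_{r,s}(n)$ maps onto $E$, and $E$ consists of $G$-homomorphisms.
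\end{thm}

\begin{proof}
We show by induction on $|\pi|$ that the $m_{Y,Z}$ with $\omega\in\pi$ are a basis of $E(\pi)$. Let $\omega$ be maximal in $\pi$ and put $\pi'=\pi\setminus\{\omega\}$. As $E$ commutes with the $\sigma_i$, an element of $E(\pi)$ lies in $E(\pi')$ exactly when it vanishes on $T_\omega$.

Let $Y,Z\in M_0(\omega)$. Then $m_{Y,Z}\in E(\pi)$ by \eqref{eq:P}. For $z\in T_\omega$ we have $z\psi_Y^*\in Rp$, so $z\psi_Y^*=\langle z,h_Y\rangle p$ and
\begin{equation}\label{eq:rankone}
z\,m_{Y,Z}=\langle z,h_Y\rangle\,h_Z .
\end{equation}
By Theorem~\ref{thm:hw} there are $h_Z^\vee\in T_\omega$ with $\langle h_Y,h_Z^\vee\rangle=\delta_{Y,Z}$. So the maps \eqref{eq:rankone} are linearly independent.

Now let $f\in E(\pi)$ and $z\in T_\omega$. By \eqref{eq:max}, $f$ kills $e_i(t)z-z$, whence $zf\in H(\omega)$. Therefore
\[
zf=\sum_Z\langle zf,h_Z^\vee\rangle\,h_Z=\sum_Z\langle z,h_Z^\vee f^*\rangle\,h_Z .
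\]
Since $f^*\in E(\pi)$ too, each $h_Z^\vee f^*$ lies in $H(\omega)$ and is a combination of the $h_Y$. Thus $f$ agrees on $T_\omega$ with a combination of the $m_{Y,Z}$. This completes the induction.

Clearly $m_{Y,Z}^*=m_{Z,Y}$. Given $f\in E$, write $h_Zf=\sum_{Z'}\rho_f(Z,Z')h_{Z'}$. The element $m_{Y,Z}f-\sum_{Z'}\rho_f(Z,Z')m_{Y,Z'}$ lies in $E(\{\eta:\eta\leq\omega\})$ and vanishes on $T_\omega$ by \eqref{eq:rankone}. So it is a combination of basis elements attached to weights $\eta<\omega$, and these satisfy $\eta\rhd\omega$ by \eqref{eq:orders}. This proves cellularity and identifies the cell module.
\end{proof}

\section{Restriction}\label{sec:res}

We pause to deduce the other two principal results of \cite{sw}. For $r+s\geq1$, let $\tilde B\subseteq B_{r,s}(x)$ be spanned by the diagrams joining the last top vertex to the last bottom vertex. Thus $\tilde B$ is $B_{r,s-1}(x)$, or $B_{r-1,0}(x)$ if $s=0$.

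\begin{cor}\label{cor:generic}
Let $x\in R$ be arbitrary.
\begin{enumerate}
\item The $m_{Y,Z}$, for all pairs of paths with a common end in $\Lambda(r,s)$, form a cellular basis of $B_{r,s}(x)$.
\item In a cell module $C^{(\lambda,\mu)}$ of this algebra, fix a pair $\kappa$ at which some $Y'$ ends. The $c_Y$ for which $Y'$ ends at a pair $\unrhd\,\kappa$ span a $\tilde B$-submodule. These submodules form a chain, and $c_Y\mapsto c_{Y'}$ identifies the layer for $\kappa$ with the cell module $C^\kappa$ of $\tilde B$.
\end{enumerate}
\end{cor}

\begin{proof}
First let $R=\ZZ$ and $x=n\geq r+s$, so that all paths are admissible. Numbering the edges of a diagram by distinct indices gives a matrix entry on which only that diagram is nonzero. Hence $B_{r,s}(n)=E$, and part 1 is Theorem~\ref{thm:cellular}.

For part 2, identify the cell module with $H(\omega)$ and write $\kappa=\omega-\gamma$. The weights of the last tensor factor are totally ordered by $\leq$. By \eqref{eq:orders}, the span in question is that of the $h_Y$ with last step $\geq\gamma$. Comparing leading words shows that it equals $\{z\in H(\omega): z_\delta=0\text{ for all }\delta<\gamma\}$, which is $\tilde B$-stable. By Lemma~\ref{lem:step}, the $\tilde B$-linear map $z\mapsto z_\gamma$ sends $h_Y$ to $h_{Y'}$ if the last step of $Y$ is $\gamma$, and to $0$ if it is larger. This proves part 2.

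No closed loop arises in forming $m_{Y,Z}$. So these elements do not depend on $x$, and by the above they are a $\ZZ$-basis of the span of the diagrams. They are therefore a basis for all $R$ and $x$. The remaining assertions say that certain structure constants vanish or coincide. Over $\ZZ[x]$ these constants are polynomials, and the required equations hold at all large integers. Hence they hold identically, and in every specialization.
\end{proof}

\section{A basis of the dual Weyl modules}\label{sec:weyl}

The \emph{dual Weyl module} of highest weight $\omega=(\lambda,\mu)$ is
\[
\nabla(\omega)=\{F\in\mathcal O: F(bg)=\omega(b)F(g)\text{ for all $g$ and all lower triangular $b$}\},
\]
with $G$ acting by right translation (\cite[II.2]{jantzen}, \cite[Chapter~4]{green}). Since $b^\top p=\omega(b)p$, we have a $G$-homomorphism
\[
\phi\colon P(\omega)\to\nabla(\omega),\qquad (z\phi)(g)=\langle gz,p\rangle .
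\]

For subsets of $\{1,\dots,n\}$, write $I\preceq J$ if $|I\cap[1,i]|\geq|J\cap[1,i]|$ for all $i$. A \emph{standard rational tableau} $(\fa,\fb)\in\Rat(\lambda,\mu)$ consists of rows $\fa_1\preceq\fa_2\preceq\cdots$ and $\fb_1\preceq\fb_2\preceq\cdots$ of sizes $\lambda_j$ and $\mu_j$, such that $|\fa_1\cap[1,i]|+|\fb_1\cap[1,i]|\leq i$ for all $i$. If $\mu$ has $l$ rows and $c$ denotes the complement, these conditions say exactly that
\begin{equation}\label{eq:chain}
\fb_l^c\preceq\dots\preceq\fb_1^c\preceq\fa_1\preceq\fa_2\preceq\cdots
\end{equation}
(compare \cite{stembridge,dds2}). Write each row in increasing order, and let $v_{\fa,\fb}\in V^{\otimes|\lambda|}\otimes{V^*}^{\otimes|\mu|}$ be the word whose indices are the entries of $\fa$ and $\fb$.

The next proposition is the classical standard basis theorem (\cite[Chapter~4]{green}; see \cite[Chapter~14]{ms} for leading monomials of minors). We include a proof, since it needs only one more application of Lemma~\ref{lem:degree}.

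\begin{prop}\label{prop:standard}
The functions $v_{\fa,\fb}\,q\phi$ with $(\fa,\fb)\in\Rat(\lambda,\mu)$ form a basis of $\nabla(\omega)$.
\end{prop}

\begin{proof}
Take $N=S(V)$ in Lemma~\ref{lem:lowest}, and let $\beta$ be the weight of $z_\gamma$. We first claim that
\begin{equation}\label{eq:strip}
\beta_{i+1}+\gamma_{i+1}\leq\beta_i\qquad(1\leq i<n).
\end{equation}
Put $k=\gamma_{i+1}$ and $\delta=\gamma+k\alpha_i$, so that $\delta_{i+1}=0$. Compare the coefficients of $w_\delta$ in $(e_i(t)\otimes1)z=(1\otimes e_i(-t))z$. By the minimality of $\gamma$ we get
\[
e_i(t)z_\delta=\sum_{a=0}^k(-t)^az_{\delta-a\alpha_i},
\]
which has degree exactly $k$. So $z_\delta$ is nonzero, of weight $\beta-k\alpha_i$. Lemma~\ref{lem:degree} gives $k\geq\beta_{i+1}-\beta_i+2k$, which is \eqref{eq:strip}.

Let $\Delta_I$ be the minor of $(c_{ij})$ with rows $1,\dots,|I|$ and columns $I$, and let $\tau$ be a partition with at most $n$ parts. We show next that the polynomials in $\nabla(\tau)$ have a basis consisting of the products $\Delta_{I_1}\Delta_{I_2}\cdots$ with $I_1\preceq I_2\preceq\cdots$ and $|I_a|=\tau^\tr_a$. These products do lie in $\nabla(\tau)$.

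Identify $R[c_{ij}]$ with $S(V)^{\otimes n}$, so that $c_{ij}$ is $v_i$ in the $j$-th factor. On this tensor product $u\in G$ acts by $F(g)\mapsto F(u^\top g)$. Thus a nonzero polynomial in $\nabla(\tau)$ is a highest weight vector of weight $\tau$. Let $w_{\gamma_1}\otimes\dots\otimes w_{\gamma_n}$ be its leading word and put $\tau^{(j)}=\gamma_1+\dots+\gamma_j$. By Lemma~\ref{lem:lowest} and \eqref{eq:strip}, the partition $\tau^{(j)}$ arises from $\tau^{(j-1)}$ by adding at most one box to each column. Let $I_a$ be the set of those $j$ at which column $a$ grows. This is a bijection between such sequences of partitions and the chains $I_1\preceq I_2\preceq\cdots$ above, and the word is the product of the diagonal terms of the $\Delta_{I_a}$. The order on words is compatible with multiplication, and the leading word of a minor is its diagonal term. So this word is the leading word of $\Delta_{I_1}\Delta_{I_2}\cdots$, with coefficient $1$. The basis property follows as in Theorem~\ref{thm:hw}.

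Finally, Jacobi's identity for the minors of $g^{-1}$ gives
\[
v_{\fa,\fb}\,q\phi=\pm\det{}^{-l}\,\Delta_{\fb_l^c}\cdots\Delta_{\fb_1^c}\,\Delta_{\fa_1}\Delta_{\fa_2}\cdots .
\]
For $m\geq l$, the partition $\tau=\omega+(m,\dots,m)$ has $m-l$ columns of length $n$, followed by columns of lengths $n-\mu_l,\dots,n-\mu_1,\lambda_1,\lambda_2,\dots$. By \eqref{eq:chain} and the previous step, the displayed functions are a basis of the module of all $F\in\nabla(\omega)$ for which $\det^mF$ is a polynomial. Every $F$ has this property for large $m$.
\end{proof}

In particular, $\nabla(\omega)$ is a power of the determinant tensored with Green's module spanned by bideterminants. This is the model of the dual Weyl module used in \cite{sw}.

\section{A filtration of the mixed tensor space}\label{sec:filtration}

For a saturated set $\pi$, let $T(\pi)$ be the sum of all $G$-submodules of $T$ whose weights belong to $\pi$. It is stable under $E$, since $E$ consists of $G$-homomorphisms. We have $T(\emptyset)=0$ and $T(\Lambda_0)=T$.

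\begin{prop}\label{prop:layer}
Let $\omega$ be maximal in a saturated set $\pi$, and put $\pi'=\pi\setminus\{\omega\}$. There is a surjective $G$-$E$-bimodule homomorphism
\[
\Phi\colon T(\pi)\to\nabla(\omega)\otimes H(\omega)
\]
with kernel $T(\pi')$. It sends $z\psi_Y$ to $z\phi\otimes h_Y$ for $z\in P(\omega)$ and $Y\in M_0(\omega)$.
\end{prop}

\begin{proof}
By \eqref{eq:P}, the image of each $\psi_Y$ lies in $T(\pi)$. Theorem~\ref{thm:hw} then gives $H(\omega)\subseteq T(\pi)_\omega$, and \eqref{eq:max} gives the opposite inclusion. Let $\pr\colon T(\pi)\to H(\omega)$ be the projection onto this weight space. It commutes with $E$. By \eqref{eq:max} it satisfies $\pr(bz)=\omega(b)\pr(z)$ for lower triangular $b$. So the coordinates of the function
\[
z\Phi\colon g\longmapsto\pr(gz)
\]
in the basis $\{h_Y\}$ lie in $\nabla(\omega)$. This defines a bimodule homomorphism $\Phi$.

The submodule $T(\pi')$ is killed by $\pr$, and hence by $\Phi$. Conversely, setting $g=1$ shows that the $G$-module $\ker\Phi$ does not have the weight $\omega$. Then it has no permutation of $\omega$ as a weight, and so lies in $T(\pi')$.

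For $z\in P(\omega)$, the component of weight $\omega$ of $gz$ is $\langle gz,p\rangle p$. Hence $\pr(g(z\psi_Y))=\langle gz,p\rangle h_Y$, which is the stated formula. Surjectivity follows from Theorem~\ref{thm:hw} and Proposition~\ref{prop:standard}.
\end{proof}

As in \cite{sw}, for $(\lambda,\mu)\in\Lambda_0$ let $V(\unrhd(\lambda,\mu))$ be the span of the vectors
\begin{equation}\label{eq:basis}
v_{\fa,\fb}\,m_Y,\qquad(\fa,\fb)\in\Rat(\lambda',\mu'),\quad Y\in M_0(\lambda',\mu'),
\end{equation}
where $(\lambda',\mu')\in\Lambda_0$ and $(\lambda',\mu')\unrhd(\lambda,\mu)$. Define $V(\rhd(\lambda,\mu))$ in the same way. For a fixed $Y\in M_0(\lambda,\mu)$, let $X^{(\lambda,\mu)}$ be the span of the cosets of the $v_{\fa,\fb}\,m_Y$ modulo $V(\rhd(\lambda,\mu))$. Such a $Y$ exists: build $\lambda$, lengthen its first column by $r-|\lambda|$ boxes, remove these boxes, and build $\mu$.

\begin{thm}[Stoll and Werth, \cite{sw}]\label{thm:filtration}
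The vectors \eqref{eq:basis}, for all $(\lambda',\mu')\in\Lambda_0$, form a basis of $T$. For each $\omega=(\lambda,\mu)\in\Lambda_0$, the modules $V(\unrhd(\lambda,\mu))$ and $V(\rhd(\lambda,\mu))$ are $U$-$B_{r,s}(n)$-subbimodules, $X^{(\lambda,\mu)}$ is a $U$-module isomorphic to $\nabla(\omega)$, and there is a bimodule isomorphism
\[
V(\unrhd(\lambda,\mu))\,/\,V(\rhd(\lambda,\mu))\;\cong\;X^{(\lambda,\mu)}\otimes\overline C^{\,(\lambda,\mu)} .
\]
Consequently $T$ is filtered by cell modules of $E$, and also by dual Weyl modules.
\end{thm}

\begin{proof}
In Proposition~\ref{prop:layer}, the vectors $v_{\fa,\fb}\,m_Y=v_{\fa,\fb}\,q\psi_Y$ of shape $\omega$ are sent to the basis $v_{\fa,\fb}\,q\phi\otimes h_Y$ of $\nabla(\omega)\otimes H(\omega)$. By induction on $|\pi|$, the vectors \eqref{eq:basis} with shape in $\pi$ are therefore a basis of $T(\pi)$. For $\pi=\Lambda_0$ this is the first claim.

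By \eqref{eq:orders}, the set $\pi=\{\eta\in\Lambda_0:\eta\unrhd\omega\}$ is saturated and $\omega$ is maximal in it. Hence $V(\unrhd\,\omega)=T(\pi)$ and $V(\rhd\,\omega)=T(\pi')$. The map $\Phi$ identifies their quotient with $\nabla(\omega)\otimes H(\omega)$ and carries $X^{(\lambda,\mu)}$ onto $\nabla(\omega)\otimes h_Y$. Moreover $H(\omega)\cong\overline C^{\,\omega}$ by Theorem~\ref{thm:cellular}.

Removing maximal elements from $\Lambda_0$ one at a time gives a chain of subbimodules of $T$ with these layers. Both tensor factors are $R$-free, so each layer is a direct sum of cell modules as an $E$-module and a direct sum of dual Weyl modules as a $U$-module.
\end{proof}

\end{document}
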